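\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\hcap}{hcap}

\begin{document}

\title{From Toda to KdV in the thermodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bambusi, Kappeler and Paul described the spectral edges of a periodic Toda chain with $N$ particles by two Hill operators, for smooth states of amplitude $N^{-2}$. We describe the whole spectrum at amplitudes which need not tend to zero with $1/N$. First we determine, up to a constant factor, the error of their two operators as a function of amplitude, wavelength, regularity and $N$. For $C^s$ waves of length $h^{-1}$ and amplitude $h^2$, it grows from $h^4$ to $h^{4-4/(s+2)}$ as the chain gets longer. We then remove this loss by a nonlinear choice of the potentials. For every state of small specific energy $E$, with no regularity assumption, two Hill operators give all the eigenvalues with error $O(E)$, and the gap lengths with relative error $O(E)$, uniformly in $N$. The order of the eigenvalue error is optimal.
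\end{abstract}

\section{Introduction and results}

The periodic Toda chain \cite{T} consists of $N\ge3$ particles with Hamiltonian $\frac12\sum p_n^2+\sum e^{x_n-x_{n+1}}$. In the $N$-periodic variables $b_n=-p_n$, $a_n=e^{(x_n-x_{n+1})/2}$ of Flaschka \cite{F}, its flow preserves the eigenvalues $\lambda_0\le\dots\le\lambda_{2N-1}$ of the Jacobi matrix
\[
(Ly)_n=a_{n-1}y_{n-1}+b_ny_n+a_ny_{n+1},\qquad n\in\Z/2N\Z .
\]
In the same way, the KdV flow of a real $N$-periodic potential $q$ preserves the eigenvalues $\mu_0(q)\le\mu_1(q)\le\cdots$ of the Hill operator $-d^2/dx^2+q$ on $\R/2N\Z$. We use lattice units throughout, and $\av{\cdot}$ denotes the mean over a period.

We count the spectrum of $L$ from its two ends:
\[
\lambda_j^-=\lambda_j,\qquad \lambda_j^+=-\lambda_{2N-1-j},\qquad 0\le j\le N-1 .
\]
Conjugation by $(-1)^n$ shows that $b\mapsto-b$ exchanges the two lists. At the equilibrium $a=1$, $b=0$ one has $\lambda_j^\pm=-2\cos k_j$, while $\mu_j(0)=k_j^2$, where $k_j=\pi\lceil j/2\rceil/N$. The two spectral parameters are therefore compared through
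\[
\psi(\lambda)=\bigl(\arccos(-\lambda/2)\bigr)^2 ,
\]
the inverse of $\mu\mapsto-2\cos\sqrt\mu$. This function is univalent on $\C\setminus[2,\infty)$, is increasing on $(-\infty,2)$, and maps the upper half-plane $\C_+$ into itself.

Bambusi, Kappeler and Paul \cite{BKP0,BKP1} discovered that, for
\be\label{bkp}
a_n=1+(2N)^{-2}\alpha(n/N),\qquad b_n=(2N)^{-2}\beta(n/N),
\ee
with $\alpha,\beta\in C^2(\R/\Z)$ of mean zero, the edges of the spectrum are governed by two Hill operators, whose potentials are rescalings of $-2\alpha\mp\beta$. The errors proved in \cite{BKP1} are $O(M^2N^{-3})$ for $j\le 2M$ and $O(M^{-1}N^{-2})$ in the bulk, where $M\le N^\eta$ and $\eta<1/2$. The results on actions and frequencies \cite{BKP2} and on Birkhoff coordinates \cite{BM} concern the same regime, in which the energy per particle is $O(N^{-4})$; see the survey \cite{BCM}. For the dynamical continuum limit on the line see \cite{KL1,KL2}. The Fermi--Pasta--Ulam problem, which motivates \cite{BKP1}, calls instead for estimates that survive when $N\to\infty$ at fixed energy per particle.

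We begin by decoupling the amplitude $\eps$, the wavelength $h^{-1}$ and the period $N$. Fix an integer $s\ge2$. A pair of real functions $A,B\in C^s(\R/N\Z)$ is \emph{admissible} if
\[
\av A=\av B=0,\qquad \|A^{(i)}\|_\infty,\ \|B^{(i)}\|_\infty\le\eps h^i\quad(0\le i\le s).
\]
To such a pair we associate
\[
a_n=1+A(n+\tfrac12),\qquad b_n=B(n),\qquad q_\pm=-2A\mp B .
\]
Let $\mathcal R_s(\eps,h,N)$ be the supremum of $|\psi(\lambda_j^\pm)-\mu_j(q_\pm)|$ over all admissible pairs, both signs and all $0\le j\le N-1$. It controls every eigenvalue of $L$.

\begin{theorem}\label{explicit}
There is $\eps_0=\eps_0(s)>0$ such that, whenever $N^{-2}\le h^2\le\eps\le\eps_0$,
\be\label{law}
\mathcal R_s(\eps,h,N)\asymp\eps^2+\eps\kappa^2,\qquad
\kappa=\min\bigl\{h^{s/(s+2)},\ (\eps Nh^s)^{1/(s+1)}\bigr\}.
\ee
The constants in the upper and the lower bound depend only on $s$.
\end{theorem}

Two cases of \eqref{law} deserve to be written out.

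\begin{corollary}\label{cases}
For $h=1/N$ one has $\mathcal R_s\asymp\eps^2$ at all amplitudes $N^{-2}\le\eps\le\eps_0$. In the KdV scaling $\eps=h^2\le\eps_0$ one has, for all $N\ge1/h$,
\[
\mathcal R_s\asymp h^4\min\bigl\{(Nh)^{2/(s+1)},\ h^{-4/(s+2)}\bigr\}.
\]
In particular the best error that is uniform in $N$ is of order $h^{4-4/(s+2)}$.
\end{corollary}

The data \eqref{bkp} correspond to $h=1/N$ and $\eps\asymp N^{-2}$, up to a half-step shift of $A$ which changes $q_\pm$ by $O(N^{-3})$. Expanding the cosine gives the edge asymptotics of \cite{BKP0,BKP1}, normalized as in \cite{BKP1}, with error $O(N^{-3}+M^4N^{-4})$. In the bulk, \eqref{bulk} below gives $\lambda_j^\pm=-2\cos k_j+O(j^{-2}N^{-2})$. (For smooth data this last term is the classical correction $\av{q_\pm^2}/4k_j^2$, so the bulk remainder $O(N^{-3+\delta})$ announced in \cite{BKP0} cannot hold down to $j\sim N^{1/4}$.) On a fixed interval, the use of the discrete dispersion relation to reach high indices is known in numerical analysis as asymptotic correction \cite{PHA,An}.

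One would like an error quadratic in the amplitude, for all $N$ and without smoothness. Theorem \ref{explicit} shows that this is false for $q_\pm$. Our second result shows that it is true for another pair of potentials, and that only the energy needs to be small. Call a state $(a,b)$, $a_n>0$, \emph{normalized} if $\sum_1^N b_n=0$ and $\prod_1^N a_n=1$. This can always be arranged by an affine change of $L$. The specific energy of a normalized state is
\[
E=\frac1N\sum_{n=1}^N\Bigl(\frac{b_n^2}2+a_n^2-1\Bigr)\ge0 .
\]

\begin{theorem}\label{thermo}
There are absolute constants $E_0,C>0$ with the following property. For every $N\ge3$ and every normalized state with $E\le E_0$ there are real, smooth, $N$-periodic potentials $v_\pm$, with $\av{v_\pm}=0$ and $\av{v_\pm^2}\le CE$, such that for all $0\le i,j\le N-1$
\begin{gather}
|\psi(\lambda_j^\pm)-\mu_j(v_\pm)|\le CE,\label{abs}\\
\mu_j(v_\pm)-\mu_i(v_\pm)=(1+\theta_{ij}^\pm)\bigl(\psi(\lambda_j^\pm)-\psi(\lambda_i^\pm)\bigr),\qquad|\theta_{ij}^\pm|\le CE.\label{rel}
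\end{gather}
The order in \eqref{abs} is optimal: for each $N\ge3$ there are normalized states with arbitrarily small $E>0$ such that $\max_{j\le2}|\psi(\lambda_j^-)-\mu_j(v)|>E/4$ for every real $v\in L^2(\R/N\Z)$ of mean zero.
\end{theorem}

Individual coefficients may be large here, and the theorem applies to every point of the energy surface. By isospectrality the estimates persist for all times when the state evolves by Toda and $v_\pm$ by KdV. For admissible data, normalization moves the spectrum by $O(\eps^2)$ and gives $E=O(\eps^2)$, so the term $\eps\kappa^2$ of \eqref{law} has disappeared. The price is that $v_\pm$ are obtained by inverse spectral theory, up to isospectrality, and not by a local formula.

The construction uses the comb domains of Marchenko and Ostrovskii \cite{MO}, which were applied to spectral estimates for Jacobi matrices in \cite{KK}. We identify $E$ with the half-plane capacity of the Toda comb and grow the slits by Loewner's equation. The Toda and Hill combs are then compared through a transformation rule of Lawler, Schramm and Werner \cite{LSW}. A link between Loewner's equation and deformations of Hill combs is also noted in \cite{DS}.

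Finally, at the scale of \cite{BKP0}, Hill spectra are the only possible limits.

\begin{corollary}\label{univ}
Consider normalized states, one for each $N$, with $\lambda_{2N-1}-\lambda_0=4+O(N^{-2})$. Every subsequence has a further subsequence along which, for all $j$, $N^2(\lambda_j^\pm+2)$ tends to the $j$-th eigenvalue on $\R/2\Z$ of a Hill operator with real potential in $H^{-1}(\R/\Z)$, one operator for each sign.
\end{corollary}

The hypothesis is also necessary, as the case $j=0$ shows.

\section{Proofs}

In Sections \ref{s1}--\ref{s3} constants depend only on $s$. We take $\eps_0$ small, so that $N$ is large. By symmetry we treat the sign $+$.

\subsection{Jacobi and Hill}\label{s1}

An error $O(\eps^2)$ is always available if the potential may depend on the index. For $0\le k\le\pi/2$ put
\[
Q_k=-\frac k{\sin k}\,(2A\cos k+B),\qquad Q_0=q_+ .
\]

\begin{proposition}\label{reduction}
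For admissible data and $0\le j\le N-1$ one has $\psi(\lambda_j^+)=\mu_j(Q_{k_j})+O(\eps^2)$.
\end{proposition}

\begin{proof}
Write $k=k_j$, $Q=Q_k$, $\nu=\psi(\lambda_j^+)$ and $\mu=\mu_j(Q)$. By min-max, $\nu$ and $\mu$ are $k^2+O(\eps)$. Let $\mathsf c(p)=\cos\sqrt p$ and $\mathsf s(p)=\sin\sqrt p/\sqrt p$. These functions are entire, $2\mathsf c'=-\mathsf s$, and $\mathsf s>0$ on $[-1,3]$.

For a periodic function $u$ let $\mathcal T[u]$ be the quadratic form $\sum_n(u(n)y_n^2-2y_ny_{n+1})$ on $\R^{\Z/2N\Z}$. Suppose $f\asymp1$ and $(\log f)''=O(\eps^2)$. Then $f(n+\frac12)/\sqrt{f(n)f(n+1)}=1+O(\eps^2)$, so the substitution $y_n\mapsto y_n/\sqrt{f(n)}$ turns
\be\label{form}
\sum_n\bigl(d(n)y_n^2-2f(n+\tfrac12)y_ny_{n+1}\bigr)
\ee
into $\mathcal T[d/f]+O(\eps^2)$, in operator norm. By the law of inertia, it preserves the vanishing of the $j$-th eigenvalue.

The matrix $-L-\lambda_j^+$ has the form \eqref{form} with $f=1+A$ and $d=2\mathsf c(\nu)-B$. Here $d/f=2\mathsf c(\nu)+\mathsf s(k^2)Q+O(\eps^2)$. If $\tau$ is the $j$-th eigenvalue of $\mathcal T[\mathsf s(k^2)Q]$, we obtain
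\be\label{tau}
\tau+2\mathsf c(\nu)=O(\eps^2).
\ee

Now put $p=\mu-Q$ and consider $\int_0^{2N}(y'^2-py^2)$. Since $|p|\le3<\pi^2$, this form is positive definite on the functions vanishing at all integers. Their orthogonal complement for the form consists of the continuous functions solving $-y''=py$ on each cell $[n,n+1]$. The restriction to this complement is a form $\mathcal M$ in the values $y_n=y(n)$, with the same negative index and nullity. So the $j$-th eigenvalue of $\mathcal M$ vanishes.

The contribution of a cell depends analytically on $p\in L^\infty$, with first variation $-\int\delta p\,y^2$. For constant $p$ it equals
\[
\bigl(\mathsf c(p)(y_n^2+y_{n+1}^2)-2y_ny_{n+1}\bigr)/\mathsf s(p).
\]
Let $m=n+\frac12$, and let $Y$ solve $-Y''=k^2Y$ on the cell with end values $y_n,y_{n+1}$. Since $Q''=O(\eps^2)$, passing from the constant $p(m)$ to $p$ adds, up to $O(\eps^2)(y_n^2+y_{n+1}^2)$, the quantity
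\[
Q'(m)\int_n^{n+1}(x-m)Y^2\,dx=c_k\,Q'(m)\,(y_{n+1}^2-y_n^2).
\]
The equality follows by reflection about $m$; the constant $c_k$ is bounded and independent of $n$. After summation by parts in $n$ these terms give a form of norm $O(\eps^2)$.

Thus $\mathcal M$ is, up to $O(\eps^2)$, the form \eqref{form} with $f=1/\mathsf s(p)$ and $d=2\mathsf c(p)/\mathsf s(p)$. Now $d/f=2\mathsf c(\mu)+\mathsf s(k^2)Q+O(\eps^2)$, whence $\tau+2\mathsf c(\mu)=O(\eps^2)$. Comparison with \eqref{tau} gives $\mu-\nu=O(\eps^2)$.
\end{proof}

\subsection{WKB and the upper bound}\label{s2}

On $C^p(\R/N\Z)$ we use the Banach algebra norm $\|V\|_p=\sum_{i\le p}\|V^{(i)}\|_\infty/(i!\,h^i)$. It satisfies $\|V'\|_{p-1}\le ph\|V\|_p$. The first lemma is the classical WKB iteration, with bounds independent of $N$.

\begin{lemma}\label{wkb}
Let $k\ge2sh$, $\|V\|_s\le k^2/4$ and $\rho\ge(sh/k)^s\|V\|_s$. There is $z=z[V]\in C^1(\R/N\Z)$ with
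\be\label{ric}
|z'+2ikz+z^2-V|\le\rho,\qquad\|z\|_1\le2\|V\|_s/k .
\ee
Moreover $\|z[V]-z[\tilde V]\|_1\le2\|V-\tilde V\|_s/k$ for two such functions $V,\tilde V$.
\end{lemma}

\begin{proof}
The function $f(\zeta)=ik(\sqrt{1-\zeta/k^2}-1)$ satisfies $2ikf+f^2=\zeta$. By its power series it is $k^{-1}$-Lipschitz on each ball $\|\zeta\|_p\le k^2/2$. Put $z_0=0$ and $z_{n+1}=f(V-z_n')$. Since $sh/k\le1/2$, induction gives, for $1\le n\le s$ and in the norm $\|\cdot\|_{s-n+1}$,
\[
\|z_n\|\le\frac2k\|V\|_s,\qquad
\|z_n-\tilde z_n\|\le\frac2k\|V-\tilde V\|_s,\qquad
\|z_n-z_{n-1}\|\le\frac1k\Bigl(\frac{sh}k\Bigr)^{n-1}\|V\|_s .
\]
Take $z=z_s$. Its residual is $z_s'-z_{s-1}'$.
\end{proof}

\begin{lemma}\label{eigen}
Let $q$ be real with $\av q=0$. Suppose that $k=k_j$, $V=q+k^2-\mu_j(q)$ and $\rho$ satisfy the hypotheses of Lemma \ref{wkb}. Then
\be\label{quant}
\mu_j(q)=k^2-\Re\av{z[V]^2}+O(\rho).
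\ee
If in addition $N\rho\le k$, and $y$ is a real eigenfunction for $\mu_j(q)$, then $R=y'^2+k^2y^2$ satisfies
\be\label{adiab}
\log\bigl(R(x)/R(0)\bigr)=O\bigl(\|V\|_s/k^2+N\rho/k\bigr).
\ee
\end{lemma}

\begin{proof}
Put $\chi=ik+z$ and $Z=y'-\chi y$. We have $\Im\chi\ge k/2$, so $Z$ does not vanish and $|y|\le2|Z|/k$. From $y''=(V-k^2)y$ and $\chi'+\chi^2=V-k^2+O(\rho)$ we get
\be\label{Z}
Z'/Z=-\chi+O(\rho/k).
\ee
The loop $Z$ is homotopic in $\C\setminus\{0\}$ to $y'-iky$. By Sturm's theorem $y$ has $2\lceil j/2\rceil$ zeros on $\R/2N\Z$, so the argument of $Z$ decreases by $2\pi\lceil j/2\rceil=2Nk$. Hence \eqref{Z} gives $\av{\Im z}=O(\rho/k)$. Averaging the real part of the equation in \eqref{ric} now proves \eqref{quant}.

The imaginary part of that equation gives $(\log\Im\chi)'=-2\Re\chi+O(\rho/k)$. By \eqref{Z}, the derivative of $\log(|Z|^2/\Im\chi)$ is then $O(\rho/k)$. Both $|Z|/\sqrt R$ and $\Im\chi/k$ differ from $1$ by at most $2\|V\|_s/k^2\le1/2$, and \eqref{adiab} follows.
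\end{proof}

In particular
\be\label{bulk}
\mu_j(q_\pm)=k_j^2+O(\eps^2/k_j^2),\qquad j\ge1 .
\ee
Indeed, this follows from \eqref{quant} if $k_j^2/\eps$ is large, and from min-max otherwise.

\begin{proof}[Proof of the upper bound in Theorem \ref{explicit}]
Let $k=k_j$ and
\[
w=Q_k-q_+=2(1-k\cot k)A+(1-k/\sin k)B .
\]
Then $\av w=0$ and $\|w\|_s\le C\eps k^2$. Put $\mu(t)=\mu_j(q_++tw)$ for $0\le t\le1$. By Proposition \ref{reduction} it suffices to bound $X=|\mu(1)-\mu(0)|$. Min-max gives
\be\label{X1}
X\le C\eps k^2 .
\ee
We may therefore assume that $k^2/\eps$ exceeds a large constant. The functions $V_t=q_++tw+k^2-\mu(t)$ satisfy $\|V_t\|_s\le C\eps$, so both lemmas apply with $\rho=C\eps(h/k)^s$. Since $\|V_1-V_0\|_s\le C\eps k^2$, we have $z[V_t]=O(\eps/k)$ and $z[V_1]-z[V_0]=O(\eps k)$. Thus \eqref{quant} yields
\be\label{X2}
X\le C(\eps^2+\rho).
\ee

We claim that also
\be\label{X3}
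X\le C(\eps^2+\eps kN\rho).
\ee
If $N\rho>k$ this follows from \eqref{X1}, so let $N\rho\le k$. The function $\mu(t)$ is continuous and piecewise analytic, with $\mu'(t)=\int wy^2$ for a real eigenfunction $y$ such that $\int y^2=1$. The identity $(y^2)''=2R+(2V_t-4k^2)y^2$ gives
\[
4k^2\int wy^2=2\int w\,(R-R(0))+\int(2wV_t-w'')\,y^2 .
\]
Moreover $\int R=\int(2k^2-V_t)y^2\le3k^2$. By \eqref{adiab} the right side is $O(\eps k^2(\eps+kN\rho+h^2))$, which proves \eqref{X3}.

Altogether
\[
X\le C\eps^2+C\eps\min\bigl\{k^2,\ h^sk^{-s},\ \eps Nh^sk^{1-s}\bigr\}.
\]
If $k\le\kappa$ the first entry is at most $\kappa^2$. If $k>\kappa$ one of the other two is, because $\kappa^{s+2}=h^s$ or $\kappa^{s+1}=\eps Nh^s$.
\end{proof}

\subsection{Resonances and the lower bound}\label{s3}

The term $\eps\kappa^2$ comes from a gap which is closed for $q_+$ and open for $L$. It is opened by the interaction of a short wave in $q_+$ with a long wave in $q_-$.

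\begin{lemma}\label{gap}
There is an absolute $\delta\in(0,1)$ with the following property. Let $m\ge2$ be an integer, $\omega>0$ and $0\le\eta\le\gamma\le\delta m\omega^2$. Then the $(m+1)$-st gap of the $\pi/\omega$-periodic potential $2\gamma\cos(2m\omega x)+2\eta\cos(2\omega x)$ has length at least $\gamma\eta/(2m\omega^2)$. For $\eta=0$ it is closed.
\end{lemma}

\begin{proof}
Scale to $\omega=1$. For $\eta=0$ and any real $\gamma$ the potential has period $\pi/m$, so only gaps whose index is a multiple of $m$ can open.

Work in the span of the $e^{inx}$ with $n\equiv m+1\pmod 2$. There the double eigenvalue $(m+1)^2$ of $-d^2/dx^2$ is at distance $4m$ from the others. For complex $|\gamma|,|\eta|<m/4$ the perturbation has norm less than $m$. Hence the squared difference $D(\gamma,\eta)$ of the two perturbed eigenvalues is analytic and bounded by $4m^2$. It is nonnegative for real arguments and vanishes for $\eta=0$. Therefore $D/\eta^2$ is analytic, and it is bounded by $64$ by the maximum principle.

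In degenerate perturbation theory on the span of $e^{\pm i(m+1)x}$, the first order matrix vanishes. The second order matrix has equal diagonal entries. Its off-diagonal entry is $\gamma\eta/2m$, since each of the two intermediate modes $n=\pm(m-1)$ contributes $\gamma\eta/4m$. So $D$ equals $\gamma^2\eta^2/m^2$ plus terms of degree at least five. Cauchy's estimates give $D/\eta^2=\gamma^2/m^2+O(\gamma^3/m^3)$ for $0\le\eta\le\gamma\le m/8$, with an absolute constant.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{explicit}]
It suffices to prove $\mathcal R_s\ge c\eps\kappa^2$ when $\kappa^2\ge\Lambda\eps$, for a large constant $\Lambda$, and $\mathcal R_s\ge c\eps^2$ in all cases.

\smallskip
\emph{The term $\eps\kappa^2$.} Let $\omega$ be the smallest multiple of $\pi/N$ with $\omega\ge\eps\kappa$. Since $\omega\le\eps\kappa+\pi/N$, the definition of $\kappa$ gives
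\[
\kappa^{s+1}\omega\le5\eps h^s,\qquad\text{hence}\qquad
\omega\le5h\,(\eps/\kappa^2)(h/\kappa)^{s-1}\le5h/\Lambda .
\]
Fix $\theta\in(0,\delta]$ with $10(2\theta)^{s+1}\le1$, and let $k=(m+1)\omega$ be the largest multiple of $\omega$ not exceeding $\theta\kappa$. For $\Lambda$ large we have $m\ge2$ and $2\omega\le h\le\theta\kappa/2\le k<1$. Put $\gamma=\delta m\omega^2\in[\delta k\omega/2,\delta k\omega]$ and
\[
A=\frac\eps4\cos(2\omega x),\qquad B=-2A-2\gamma\,\frac{\sin k}k\cos(2m\omega x).
\]
This pair is admissible, because $2\omega\le h\le2k$ and $2\gamma(2k)^s\le(2\theta\kappa)^{s+1}\omega\le\eps h^s/2$. One computes
\[
q_+=2\gamma\,\frac{\sin k}k\cos(2m\omega x),\qquad
Q_k=2\gamma\cos(2m\omega x)+2\eta\cos(2\omega x),\qquad
\eta=\frac{\eps k}4\tan\frac k2 .
\]
Here $\eps k^2/8\le\eta\le\eps k^2/4\le\theta k\omega/4\le\gamma$.

Write $k=\pi l/N$; then $2l\le N-1$. The gap in Lemma \ref{gap} has endpoints $\mu_{2l-1}$ and $\mu_{2l}$. Thus $\mu_{2l-1}(q_+)=\mu_{2l}(q_+)$, whereas by Proposition \ref{reduction}
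\[
\psi(\lambda_{2l}^+)-\psi(\lambda_{2l-1}^+)\ge\delta\eta/2-C\eps^2\ge c\eps\kappa^2
\]
if $\Lambda$ is large. One of the two errors is therefore at least $c\eps\kappa^2/2$.

\smallskip
\emph{The term $\eps^2$.} Take $B=0$ and $A=t\cos(2\pi x/N)$ with $t=(2\pi)^{-s}\eps$. Let $j=N-1$, so that $k=k_j=\pi\lfloor N/2\rfloor/N$. Note that $N^{-2}\le Ct$. Apply Lemmas \ref{wkb} and \ref{eigen} to $q_+=-2A$, with $3$ and $1/N$ in place of $s$ and $h$. By \eqref{ric}, $z=V/(2ik)+O(t^2+t/N)$. Since $\av{V^2}\ge\av{q_+^2}=2t^2$, formula \eqref{quant} gives
\[
\mu_j(q_+)\ge k^2+2t^2/\pi^2-Ct^{5/2}.
\]
It remains to show that $\psi(\lambda_j^+)\le k^2+Ct^2/N$. The spectrum of $L$ is symmetric, so $\lambda_j^+\le0$. This settles the case of even $N$, where $k^2=\psi(0)$.

For odd $N$ write $a_n=d_nd_{n+1}$, with $\log d_n=\frac12\sum_{i=0}^{N-1}(-1)^i\log a_{n+i}$. The sequence $\log a_n-A(n+\frac12)$ has supremum and total variation $O(t^2)$ over a period. Hence
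\[
\log d_n=\frac{t\cos(2\pi n/N)}{2\cos(\pi/N)}+O(t^2).
\]
We have $L^{-1}=d^{-1}L_0^{-1}d^{-1}$, where $L_0$ is the equilibrium matrix. The matrix $(2\cos k)L_0^{-1}$ has norm $1$. Its eigenvalue $1$ has eigenvectors $e^{\pm ikn}$, and its other eigenvalues are at most $1/2$. The compression of $\cos(2\pi n/N)$ to the span of $e^{\pm ikn}$ vanishes. So the top eigenvalue of $(2\cos k)L^{-1}$ is $1+O(t^2)$, that is, $\lambda_j^+=-2\cos k\,(1+O(t^2))$. Since $\cos k=O(1/N)$, the claim follows.
\end{proof}

\subsection{Energy and capacity}\label{s4}

From now on the state is normalized, constants are absolute, and we treat the sign $-$.

Let $K$ be a finite union of disjoint simple arcs issuing from $\R$ into $\C_+$. There is a unique conformal map $g_K:\C_+\setminus K\to\C_+$ with
\[
g_K(u)=u+\hcap(K)/u+O(u^{-2}),\qquad u\to\infty ,
\]
and this defines the half-plane capacity $\hcap(K)$. For real $u$ we write $g_K(u\pm)$ for the one-sided limits along $\R$. Given heights $\eta_n\ge0$, let $\Gamma_n$ be the vertical slit $[\pi n/N,\ \pi n/N+i\eta_n]$. We use two classical facts.

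\begin{itemize}
\item[(J)] (See \cite{KK,EY}.) Let $\Delta$ be the discriminant of an $N$-periodic Jacobi matrix. Then $(-1)^N\Delta=2\cos Np$, where $p$ maps $\C_+$ conformally onto the half-strip $\{0<\Re p<\pi,\ \Im p>0\}$ minus slits $\Gamma_1,\dots,\Gamma_{N-1}$. It fixes $\infty$, sends $\lambda_0$ and $\lambda_{2N-1}$ to $0$ and $\pi$, and sends $[\lambda_{2n-1},\lambda_{2n}]$ onto the two sides of $\Gamma_n$.

\item[(H)] (See \cite{MO,Ma}.) For every finitely supported sequence $(\eta_n)_{n\ge1}$ there is a real, smooth, $N$-periodic $v$ of mean zero whose quasimomentum $p_v$ maps $\C_+$ conformally onto the first quadrant minus the $\Gamma_n$. It sends $\mu_0(v)$ to $0$ and $[\mu_{2n-1}(v),\mu_{2n}(v)]$ onto the two sides of $\Gamma_n$. As $\mu\to-\infty$, $p_v(\mu)^2=\mu-\av{v^2}/(4\mu)+O(\mu^{-2})$.
\end{itemize}

Take the slits given by (J), and let $K$ be the union of their images under $p\mapsto-2\cos p$. The $n$-th arc of $K$ starts at $u_n=-2\cos(\pi n/N)$.

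\begin{lemma}\label{cap}
One has $\hcap(K)=E$, and
\[
\lambda_0=g_K(-2),\qquad\lambda_{2n-1}=g_K(u_n-),\qquad\lambda_{2n}=g_K(u_n+),\qquad\lambda_{2N-1}=g_K(2).
\]
\end{lemma}

\begin{proof}
The function $u=-2\cos p(\lambda)$ maps $\C_+$ conformally onto $\C_+\setminus K$ and fixes $\infty$. The expansion of the Chebyshev polynomial gives $\Delta(\lambda)=u^N-Nu^{N-2}+\cdots$. On the other hand, for a normalized state,
\[
\Delta(\lambda)=\lambda^N+\Bigl(\sum_{m<n}b_mb_n-\sum_na_n^2\Bigr)\lambda^{N-2}+\dots=\lambda^N-N(1+E)\lambda^{N-2}+\cdots .
\]
Hence $u=\lambda-E/\lambda+O(\lambda^{-2})$, so $u=g_K^{-1}(\lambda)$.
\end{proof}

Grow the arcs one after another, from left to right, and parametrize by capacity. This gives sets $K_t$, $0\le t\le E$, with $\hcap(K_t)=t$. The maps $g_t=g_{K_t}$ satisfy Loewner's equation \cite[\S4.1]{La}
\be\label{loew}
\partial_tg_t=\frac1{g_t-W_t},
\ee
where $W_t$, the image of the growing tip, is piecewise continuous. Since $g_t(-2)<W_t<g_t(2)$, the point $g_t(-2)$ moves to the left and $g_t(2)$ moves to the right.

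\begin{lemma}\label{loc}
There is an absolute $E_0>0$ such that $|g_t(u+)-u|\le1/4$ for $u\in\{0,1\}$ whenever $t\le E\le E_0$.
\end{lemma}

\begin{proof}
The Nevanlinna representation of $g_t^{-1}$ reads $g_t^{-1}(z)=z+\int(y-z)^{-1}d\sigma(y)$, with $\sigma\ge0$ of mass $t$. So $|g_t^{-1}(z)-z|\le t/\Im z$. The function $\Theta=\Re\arccos(-g_t^{-1}/2)$ is harmonic in $\C_+$ with values in $[0,\pi]$. Its boundary values are continuous, and they are nondecreasing because the slits $\Gamma_n$ are vertical.

Take any sequence of such maps, with arbitrary periods, for which $t\to0$. Then $\Theta$ tends to $\Theta_0(z)=\Re\arccos(-z/2)$ in $\C_+$, so the boundary values converge weakly-$*$. They are monotone and their limit is continuous and goes from $0$ to $\pi$, so they converge uniformly. Finally $\Theta(g_t(u+))=\Theta_0(u)$, and $\Theta_0$ is strictly increasing on $[-2,2]$. Hence $g_t(u+)\to u$.
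\end{proof}

\subsection{Comparison of the two combs}\label{s5}

Assume $E\le E_0$. Let $T\le E$ be the time at which all arcs with $u_n\le1$ are complete. Lemma \ref{loc} gives
\be\label{W}
W_t\le\tfrac54\quad(t<T),\qquad W_t\ge\tfrac34\quad(t>T),\qquad g_t(0+)\le\tfrac14 .
\ee
We \emph{define} $v_-$ by (H), keeping the slits $\Gamma_n$ of the Jacobi matrix for which $u_n\le1$ and erasing all others. Since $\psi(-2\cos p)=p^2$, we have
\be\label{v}
p_{v_-}^2=g_{\psi(K_T)}^{-1},\qquad\av{v_-^2}=4\hcap\psi(K_T).
\ee

For $t\le T$ put $\Psi_t=g_{\psi(K_t)}\circ\psi\circ g_t^{-1}$, so that $\Psi_0=\psi$. This function maps $\C_+$ into itself, is real on $(-\infty,g_t(2))\supset(-\infty,2)$, and is $o(|z|)$ at infinity. Therefore
\be\label{nev}
\Psi_t(z)=\Psi_t(0)+\int_{[2,\infty)}\Bigl(\frac1{y-z}-\frac1y\Bigr)d\sigma_t(y),\qquad\sigma_t\ge0 .
\ee
By the transformation rule for Loewner chains (\cite[\S5]{LSW}, \cite[\S4.6]{La}), applied to one arc at a time, the sets $\psi(K_t)$ form a Loewner chain with driving function $\Psi_t(W_t)$, and
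\be\label{lsw}
\partial_t\hcap\psi(K_t)=\Psi_t'(W_t)^2,\qquad
\partial_t\Psi_t(z)=\frac{\Psi_t'(W_t)^2}{\Psi_t(z)-\Psi_t(W_t)}-\frac{\Psi_t'(z)}{z-W_t}.
\ee
The singularity at $z=W_t$ is removable, and the second identity extends to real $z<2$. This cancellation is the reason why the error is $O(E)$, although the gaps themselves can have size $\sqrt E$.

\begin{lemma}\label{flow}
For $t\le T$ and $x\le5/4$,
\[
e^{-9t}\psi'(x)\le\Psi_t'(x)\le\psi'(x),\qquad0\le\psi(x)-\Psi_t(x)\le4\psi'(5/4)\,t .
\]
\end{lemma}

\begin{proof}
Drop the index $t$. For $x,W\le5/4$ and $y\ge2$ put $\xi=1/(y-W)$ and $\zeta=1/(y-x)$. Both lie in $(0,4/3]$, and $\zeta-\xi=(x-W)\xi\zeta$. Define
\[
D=\frac{\Psi(x)-\Psi(W)}{x-W}=\int\xi\zeta\,d\sigma,\qquad
P(x,W)=\frac1D\int\xi^2\zeta\,d\sigma\in(0,\tfrac43].
\]
Write $P=P(x,W)$ and $P^*=P(W,x)$. By \eqref{nev},
\[
\Psi'(W)=D\bigl(1-(x-W)P\bigr),\qquad
\Psi'(x)=D\bigl(1+(x-W)P^*\bigr),\qquad
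\frac{\Psi''(x)}{\Psi'(x)}=2P(x,x).
\]
Inserting these into \eqref{lsw} and its derivative in $z$ gives
\begin{align}
\partial_t\Psi(x)&=-P\,\bigl(D+\Psi'(W)\bigr)-P^*D,\label{d0}\\
\partial_t\log\Psi'(x)&=\frac{1-\Psi'(W)^2/D^2}{(x-W)^2}-\frac{2P(x,x)}{x-W}
=-P^2-2\,\frac{P(x,W)-P(x,x)}{W-x}.\label{d1}
\end{align}
The measure $\xi\zeta\,d\sigma/D$ has mass one. So, by Cauchy--Schwarz,
\[
\partial_WP=\frac2D\int\xi^3\zeta\,d\sigma-P^2\in[0,\tfrac{32}9].
\]
Thus \eqref{d1} lies in $[-9,0]$, which proves the first assertion. In particular $D$ and $\Psi'(W)$ are at most $\psi'(5/4)$, since $\psi$ is convex by \eqref{nev}. The second assertion then follows from \eqref{d0}.
\end{proof}

\begin{proof}[Proof of the estimates in Theorem \ref{thermo}]
By \eqref{v}, \eqref{lsw} and Lemma \ref{flow}, $\av{v_-^2}\le4\psi'(5/4)^2E$.

We still have to account for the erased slits. For $t\ge T$ the map $G_t=g_t\circ g_T^{-1}$ is real analytic on $I=(-\infty,g_T(0+)]$ and solves \eqref{loew} there. By \eqref{W}, $W_t-G_t\ge1/2$ on $I$. Since $\partial_t\log G_t'=-(G_t-W_t)^{-2}$, we get
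\[
|G_E(x)-x|\le2E,\qquad e^{-4E}\le G_E'(x)\le1\qquad(x\in I).
\]
By \eqref{nev}, $\psi'$ and $\psi''/\psi'$ are bounded on $(-\infty,5/4]$. Together with Lemma \ref{flow} this gives, uniformly on $I$,
\be\label{final}
\Psi_T-\psi\circ G_E=O(E),\qquad\Psi_T'=(1+O(E))\,(\psi\circ G_E)'.
\ee
Put $x_0=g_T(-2)$, $x_{2n-1}=g_T(u_n-)$ and $x_{2n}=g_T(u_n+)$. For $j\le N-1$ we have $u_{\lceil j/2\rceil}\le0$, so $x_j\in I$. By Lemma \ref{cap}, (H) and \eqref{v},
\[
\lambda_j=G_E(x_j),\qquad\mu_j(v_-)=\Psi_T(x_j).
\]
Hence \eqref{abs} and \eqref{rel} follow from \eqref{final}.
\end{proof}

\subsection{Ground states}\label{s6}

Let $v$ be real, $N$-periodic and of mean zero. Let $\phi>0$ be its ground state and $r=\phi'/\phi$. Then
\be\label{miura}
v-\mu_0(v)=r'+r^2,\qquad\av{r^2}=-\mu_0(v).
\ee
The two remaining statements follow from this classical factorization.

\begin{proof}[Proof of optimality in Theorem \ref{thermo}]
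Fix $N$ and put $k=\pi/N$. We first show that, uniformly as $\mu_0(v)\to0$,
\be\label{ineq}
\bigl(\mu_2(v)-\mu_1(v)\bigr)^2\le(8k^2+o(1))\,|\mu_0(v)| .
\ee
Let $y$ be a real eigenfunction for $\mu_j$, $j\in\{1,2\}$, and let $\omega=\sqrt{\mu_j-\mu_0}$. Write $y=\varrho\sin\vartheta$ and $y'-ry=\omega\varrho\cos\vartheta$. Then $\vartheta'=\omega+r\sin2\vartheta$, and $\vartheta$ increases by $2\pi$ over $[0,2N]$. Hence $\omega-k=-\av{r\sin2\vartheta}$ and $\vartheta(x)=\vartheta(0)+kx+o(1)$. By Cauchy--Schwarz and \eqref{miura}, $(\omega-k)^2\le(\frac12+o(1))|\mu_0|$. This gives \eqref{ineq}.

Now take $b_n=2t\cos(2kn)$ and $a_n=\exp(-t\cos(2kn+k))$, and let $t\to0^+$. This state is normalized and $E\sim2t^2$. After conjugation by $(-1)^n$, the derivative of $L$ at $t=0$ sends the constant vector $1$ to $2(1+\cos k)\cos(2kn)$. Its compression to the span of $e^{\pm ikn}$ has eigenvalues $\pm2$. The $t^2$ coefficient of $L$ has expectation $-1/2$ in the constant vector. Perturbation theory therefore gives
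\[
\psi(\lambda_0)\sim-\frac{t^2}2-\frac{(1+\cos k)^2\,t^2}{2\sin^2k}\sim-\frac E{4\sin^2(k/2)},\qquad
\psi(\lambda_2)-\psi(\lambda_1)\sim\frac{4tk}{\sin k}.
\]
Suppose that, along a sequence $t\to0$, there are potentials $v$ with $|\psi(\lambda_j)-\mu_j(v)|\le E/4$ for $j\le2$. Then \eqref{ineq} gives $-\mu_0(v)\ge(1-o(1))E/\sin^2k$. Consequently
\[
\frac{\psi(\lambda_0)-\mu_0(v)}E\ge\frac1{\sin^2k}-\frac1{4\sin^2(k/2)}-o(1)=\frac1{4\cos^2(k/2)}-o(1).
\]
The right side eventually exceeds $1/4$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{univ}]
Lemma \ref{cap} and \eqref{loew} hold at any energy. They give $\lambda_{2N-1}\ge2$ and
\[
-2-\lambda_0=\int_0^E\frac{dt}{W_t-g_t(-2)}\ge\frac E{\lambda_{2N-1}-\lambda_0}.
\]
So $\lambda_0+2$ and $E$ are $O(N^{-2})$. Theorem \ref{thermo} applies for large $N$ and yields $\mu_0(v_-)=O(N^{-2})$.

Let $\phi$ be the ground state of $v_-$ and put $\ell_N(x)=\log(\phi(Nx)/\phi(0))$. By \eqref{miura}, $\ell_N$ is bounded in $H^1(\R/\Z)$. Along a subsequence, $\ell_N$ converges uniformly to some $\ell\in H^1(\R/\Z)$, and $N^2(\lambda_0+2)$ converges to some $c\in\R$.

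The number $N^2(\mu_j(v_-)-\mu_0(v_-))$ is the $j$-th min-max value of $\int e^{2\ell_N}f'^2/\int e^{2\ell_N}f^2$ on $H^1(\R/2\Z)$. It converges to the corresponding value for $\ell$, which is the $j$-th eigenvalue of $-d^2/dx^2+\ell''+\ell'^2$. By \eqref{rel}, $N^2(\psi(\lambda_j)-\psi(\lambda_0))$ has the same limit. Since $\psi(\lambda)\sim\lambda+2$ at $-2$, the assertion holds with the potential $\ell''+\ell'^2+c\in H^{-1}(\R/\Z)$. A second extraction handles the sign $+$.
\end{proof}

\end{document}
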